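\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hm}{\mathcal H^{N-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Heat conductors with a variable core\\ and a stationary isothermic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bounded heat conductor in $\R^N$, $N\ge2$, has constant conductivity outside a core and is heated from its boundary or by a surrounding medium. We allow the conductivity of the core to be an arbitrary piecewise $C^1$ function, with any number of interfaces, and prove that a stationary isothermic surface enclosing the core, at any depth, forces the whole structure to be radially symmetric. If the core does not separate the components of the boundary, an arbitrarily small stationary isothermic piece of surface suffices, provided that it is closer to the boundary than the core is. The statement is false for measurable conductivities: in every dimension and for any two different materials, we construct a non-radial two-phase conductor all of whose isothermic surfaces are stationary.
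\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^2$, and let the core $D$ be a nonempty open set with $\overline D\subset\Omega$. The conductivity $\sigma$ is a measurable function on $\R^N$, bounded between two positive constants, such that
$$
\sigma=\sigma_s\ \text{ in }\Omega\setminus D,\qquad \sigma=\sigma_m\ \text{ in }\R^N\setminus\Omega,
$$
for two positive numbers $\sigma_s,\sigma_m$. The temperature $u=u(x,t)$ is the bounded solution of one of the problems
\begin{align}
&u_t=\dv(\sigma\nabla u)\ \text{ in }\Omega\times(0,\infty),\quad u=1\ \text{ on }\partial\Omega\times(0,\infty),\quad u(\cdot,0)=0;\label{dirichlet}\\
&u_t=\dv(\sigma\nabla u)\ \text{ in }\R^N\times(0,\infty),\quad u(\cdot,0)=\mathcal X_{\Omega^c},\label{cauchy}
\end{align}
where $\mathcal X$ denotes a characteristic function. A set $\Gamma\subset\Omega$ is \emph{stationary isothermic} if, for some function $a$,
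\begin{equation}\label{stat}
u(x,t)=a(t)\quad\text{for all }(x,t)\in\Gamma\times(0,\infty).
\end{equation}
We write
$$
d(x)=\dist(x,\partial\Omega),\qquad \delta=\dist(D,\partial\Omega),\qquad \cN=\{x\in\Omega: d(x)<\delta\},
$$
and use the following two conditions.
\begin{itemize}
\item[(R)] There is a compact $C^1$ hypersurface $\Sigma\subset\Omega$ without boundary, possibly empty or disconnected, such that $\sigma\in C^1(\Omega\setminus\Sigma)$. Near each point of $\Sigma$, the restrictions of $\sigma$ to the two sides of $\Sigma$ extend to $C^1$ functions $\sigma^+,\sigma^-$ that differ at this point.
\item[(C)] The set $\cN$ lies in a single component of $\Omega\setminus\overline D$.
\end{itemize}
Condition (R) covers smoothly graded cores as well as cores made of finitely many materials with disjoint interfaces, nested or not. Condition (C) holds whenever $\partial\Omega$ or $\Omega\setminus\overline D$ is connected. Our results are as follows; $\Hm$ is the $(N-1)$-dimensional Hausdorff measure.

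\begin{theorem}\label{th:main}
Assume {\rm(R)} and {\rm(C)}, and let $u$ solve \eqref{dirichlet} or \eqref{cauchy}. Suppose that \eqref{stat} holds for a set $\Gamma\subset\cN$ with $\Hm(\Gamma)>0$. Then either $\Omega$ is a ball and $\sigma$ is radially symmetric about its center, or $\Omega$ is a spherical shell and $\sigma=\sigma_s$ throughout $\Omega$.
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(R)}, let $u$ solve \eqref{dirichlet} or \eqref{cauchy}, and let $G$ be an open set with $\overline D\subset G\subset\overline G\subset\Omega$.
\begin{itemize}
\item[\rm(1)] If $\partial G$ is stationary isothermic, then $\Omega$ is a ball and $\sigma$ is radially symmetric about its center.
\item[\rm(2)] Suppose that {\rm(C)} holds, that $G$ is connected, and that a component $\Gamma$ of $\partial G$ with $\dist(\Gamma,\partial\Omega)=\dist(\partial G,\partial\Omega)$ is stationary isothermic. Then the conclusion of Theorem \ref{th:main} holds.
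\end{itemize}
\end{corollary}

It is natural to hope that (R) is superfluous, at least when only two materials are present. This is not so.

\begin{theorem}\label{th:counter}
Let $N\ge2$, let $\sigma_c\ne\sigma_s$ be positive, and let $\Omega=B_{r_1}(0)$ and $B=B_{r_0}(0)$ with $0<r_0<r_1$. There exist a measurable set $D_*\subset B$ and a Lipschitz function $f$, equal to $|x|$ outside $B$, such that the conductivity given by $\sigma=\sigma_c$ in $D_*$ and $\sigma=\sigma_s$ in $\Omega\setminus D_*$ has the following properties.
\begin{itemize}
\item[\rm(1)] It does not coincide almost everywhere with a function of $|x|$.
\item[\rm(2)] For each of the problems \eqref{dirichlet} and \eqref{cauchy} we have $u(x,t)=U(f(x),t)$, where $U(|x|,t)$ is the solution for the conductor with conductivity $\sqrt{\sigma_c\sigma_s}$ in $B$ and $\sigma_s$ in $\Omega\setminus B$.
\end{itemize}
In particular, every sphere $\partial B_r(0)$ with $r_0\le r<r_1$ is stationary isothermic.
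\end{theorem}

The starting point of this paper is Sakaguchi's theorem \cite[Theorem 1.1]{S1} for problem \eqref{dirichlet}. It was extended to \eqref{cauchy} in \cite{S1,S2} and, in its most complete form, by Cavallina, Magnanini and Sakaguchi \cite[Theorem 1.3]{CMS}. These results state that $\Omega$ and $D$ are concentric balls if, in the situation of Corollary \ref{cor}(2),
\begin{itemize}
\item[(a)] $D$ is of class $C^2$ and $\sigma$ is a constant $\sigma_c\neq\sigma_s$ in $D$;
\item[(b)] $\Omega\setminus\overline D$ is connected;
\item[(c)] $d(x)\le\dist(x,\overline D)$ for all $x\in\partial G$.
\end{itemize}
Corollary \ref{cor}(2) contains them, since a radial core satisfying (a) and (b) is a ball. It removes (c) and weakens (a) and (b) to (R) and (C). Theorem \ref{th:main} also replaces the closed surface by any piece of it. The dimension $N-1$ is optimal there, because a conductor with an axis of rotation has stationary isothermic spheres of dimension $N-2$.

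Three cases are not decided here: surfaces outside $\cN$ that do not enclose the core, Theorem \ref{th:main} without (C), and conductivities of intermediate regularity, such as merely continuous ones.

For a homogeneous conductor the subject goes back to Alessandrini \cite{Al} and to Magnanini and Sakaguchi \cite{MS1,MS2}; see Savo \cite{Sa} for a related problem on manifolds. We detect the spherical boundary by the scheme of \cite{MS1,S1}, with pointwise asymptotics in place of the balance law, which is the source of (c). The core requires a different method. In \cite{S1,S2} it is found from one elliptic problem, and such an argument cannot handle three or more phases; see the discussion of multi-phase counterexamples in \cite{CP}. We pass instead to the wave equation and use the tools of Belishev's boundary control method \cite{Be,KKL}, namely Blagoveshchenskii's identity and Tataru's theorem \cite{Ta}. Although only one measurement is available (compare \cite{RS}), its symmetry produces a solution of $\dv(\nabla F/|\nabla F|^2)=0$. This equation is hyperbolic, and its Cauchy problem was studied by Bal \cite{Ba} in connection with hybrid imaging. Its regular solutions inherit radial symmetry from their Cauchy data, but its Lipschitz solutions need not, and this lies behind Theorem \ref{th:counter}.

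The proof of Theorem \ref{th:counter} adapts the convex integration of M\"uller and \v Sver\'ak \cite{MSv} for the two-well problem, with an iteration in the manner of \cite{DS}. Nonuniqueness for measurable conductivities in a different problem, the stationary Calder\'on problem in $\R^3$, is the subject of the recent preprint \cite{OA}.

Section \ref{sec2} contains four lemmas. Theorem \ref{th:main} and Corollary \ref{cor} are proved in section \ref{sec3}. Theorem \ref{th:counter} is proved in section \ref{sec4}, which uses only the definition \eqref{vk} from the earlier sections.

\section{Preliminaries}\label{sec2}

In sections \ref{sec2} and \ref{sec3} we rescale time so that $\sigma_s=1$. For $k>0$ put
\begin{equation}\label{vk}
v_k(x)=k^2\int_0^\infty e^{-k^2t}u(x,t)\,dt .
\end{equation}
This function is continuous and $0<v_k\le1$. For problem \eqref{dirichlet} it solves $\dv(\sigma\nabla v_k)=k^2v_k$ in $\Omega$ with $v_k=1$ on $\partial\Omega$. For problem \eqref{cauchy} it is the unique bounded solution of $\dv(\sigma\nabla v_k)=k^2(v_k-\mathcal X_{\Omega^c})$ in $\R^N$. It is real analytic on every open subset of $\Omega$ where $\sigma$ is constant.

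Let $\nu$ be the outer unit normal of $\partial\Omega$, and let $\kappa_1,\dots,\kappa_{N-1}$ be the principal curvatures with respect to $-\nu$. A \emph{foot} of $x\in\Omega$ is a point $y\in\partial\Omega$ with $|x-y|=d(x)$. At a foot we have $1-d(x)\kappa_j(y)\ge0$ for all $j$, and we call the foot \emph{nondegenerate} if all these inequalities are strict. Nondegenerate feet are isolated among the feet of $x$. Hence
$$
\Pi(x)=\sum_{y\text{ foot of }x}\ \prod_{j=1}^{N-1}\bigl(1-d(x)\kappa_j(y)\bigr)^{-1/2}\in(0,\infty]
$$
is finite exactly when all feet are nondegenerate, and the sum then has finitely many terms.

\begin{lemma}\label{le:asym}
Set $\theta=1$ for \eqref{dirichlet} and $\theta=\sqrt{\sigma_m}/(1+\sqrt{\sigma_m})$ for \eqref{cauchy}. As $k\to\infty$,
\begin{itemize}
\item[\rm(1)] $v_k\to\theta$ uniformly on $\partial\Omega$;
\item[\rm(2)] $\sup\{v_k(x):x\in\Omega,\ d(x)\ge\delta'\}=O(k^{(N-1)/2}e^{-k\delta'})$ for $0<\delta'<\delta$;
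\item[\rm(3)] $e^{kd(x)}v_k(x)\to\theta\,\Pi(x)$ for every $x\in\cN$.
\end{itemize}
If $\sigma=1$ in all of $\Omega$, then {\rm(3)} holds for every $x\in\Omega$.
\end{lemma}

\begin{proof}
Only \eqref{cauchy} needs attention in (1). Let $y_k\in\partial\Omega$, and rotate so that $-\nu(y_k)=e_N$. The functions $v_k(y_k+\xi/k)$ are locally bounded in $H^1$ and in a H\"older space. Every limit of a subsequence is a bounded solution of the problem with $k=1$ and $\Omega=\{\xi_N>0\}$, with conductivities $1$ and $\sigma_m$. This solution is unique. It equals $\theta e^{-\xi_N}$ for $\xi_N>0$ and $1-(1-\theta)e^{\xi_N/\sqrt{\sigma_m}}$ for $\xi_N<0$, which gives (1).

Let $G_k$ be the decaying fundamental solution of $-\Delta+k^2$, and set
$$
\psi_k(x)=2k\int_{\partial\Omega}G_k(x-y)\,dS_y .
$$
Then $\psi_k$ is continuous and $\Delta\psi_k=k^2\psi_k$ in $\Omega$. The integral of $2G_1$ over a hyperplane through the origin is $1$, so scaling shows that $\psi_k\to1$ uniformly on $\partial\Omega$. Uniformly on compact subsets of $\Omega$,
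$$
\psi_k(x)=(1+o(1))\Bigl(\frac k{2\pi}\Bigr)^{\frac{N-1}2}\int_{\partial\Omega}\frac{e^{-k|x-y|}}{|x-y|^{(N-1)/2}}\,dS_y=O\bigl(k^{\frac{N-1}2}e^{-kd(x)}\bigr).
$$
In principal coordinates $\eta$ at a foot of $x$ we have $|x-y|=d+\frac1{2d}\sum_j(1-d\kappa_j)\eta_j^2+o(|\eta|^2)$, where $d=d(x)$. Laplace's method, or Fatou's lemma if some foot is degenerate, gives
\begin{equation}\label{laplace}
e^{kd(x)}\psi_k(x)\to\Pi(x).
\end{equation}

Let $M_k$ be the supremum in (2). By the maximum principle it is attained on $\{d=\delta'\}$. For large $k$, the function $(v_k-2\psi_k)^+$ is a subsolution of $\Delta w=k^2w$ in $\cN$ that vanishes on $\partial\Omega$, so it is at most $M_k$ in $\cN$. Each point of $\Omega\cap\{d=\delta'\}$ is the center of a ball of fixed radius contained in $\cN$. Comparison with the radial solution in this ball gives $v_k-2\psi_k\le M_k/2$ at the center, for large $k$. Thus $M_k\le4\max_{\Omega\cap\{d=\delta'\}}\psi_k$, and (2) follows.

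By (1), $|v_k-\theta\psi_k|\le\varepsilon_k\psi_k$ on $\partial\Omega$ with $\varepsilon_k\to0$. The maximum principle and (2) yield
$$
|v_k-\theta\psi_k|\le\varepsilon_k\psi_k+O(k^{(N-1)/2}e^{-k\delta'})\quad\text{in }\Omega\cap\{d<\delta'\}.
$$
Choosing $\delta'\in(d(x),\delta)$ and using \eqref{laplace}, we obtain (3). If $\sigma=1$ in $\Omega$, the same inequality holds in $\Omega$ without the last term.
\end{proof}

Suppose now that $\Gamma\subset\cN$ satisfies \eqref{stat} and $\Hm(\Gamma)>0$. Let $\alpha_k$ be the value of $v_k$ on $\Gamma$, and put
$$
Z=\{x\in\cN: v_k(x)=\alpha_k\text{ for all }k>0\}\supset\Gamma .
$$
By Lemma \ref{le:asym}, $-k^{-1}\log v_k\to d$ in $\cN$. Hence $d$ equals a constant $R\in(0,\delta)$ on $Z$, the set $Z$ is compact, and $\Pi$ equals a constant $\Pi_0$ on $Z$. Let $Z^*\ne\emptyset$ be the support of the restriction of $\Hm$ to $Z$. Define $X(y)=y-R\nu(y)$ for $y\in\partial\Omega$, and
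$$
Y=\{y\in\partial\Omega: X(y)\in Z^*\text{ and $y$ is the only foot of }X(y)\}.
$$

\begin{lemma}\label{le:sphere}
The set $Y$ is a nonempty union of components of $\partial\Omega$. Each of them is a sphere on which $1-R\kappa_j>0$ and $\prod_j(1-R\kappa_j)=\Pi_0^{-2}$.
\end{lemma}

\begin{proof}
The map $X$ is $C^1$, with Jacobian $|\prod_j(1-R\kappa_j)|$. By the area formula, the points of $Z$ with a degenerate foot form an $\Hm$-null set. Therefore $\Pi_0<\infty$, and every $x\in Z$ has finitely many feet $y_1,\dots,y_m$, all nondegenerate. Apply the inverse function theorem to $(y,s)\mapsto y-s\nu(y)$ at each $(y_i,R)$. Near $x$ we obtain $C^1$ maps $y_i(\cdot)$ and $d_i$ such that $\nabla d_i=-\nu(y_i(\cdot))$, $d=\min_id_i$, and every foot of a point $x'$ is one of the points $y_i(x')$.

\smallskip
\emph{Claim.} Let $x\in Z^*$. Suppose that, for every $e$ in a nonempty open set of directions, there is a neighborhood of $x$ in which each line parallel to $e$ meets $Z^*$ at most once. Then $Z^*$ is a real analytic hypersurface near $x$.

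\smallskip
The ring of real analytic germs along a closed cube is Noetherian \cite{Fr}. So near $x$ the set $Z$ is the common zero set of finitely many of the functions $v_k-\alpha_k$, among which we include $v_1-\alpha_1$. Let $g$ be the greatest common divisor of their germs at $x$. The common zeros of relatively prime germs form a set of dimension at most $N-2$. Hence, near $x$, $Z^*$ is the support of the restriction of $\Hm$ to $\{g=0\}$. Since $\Delta v_1=v_1>0$, the order of vanishing of $g$ at $x$ is $1$ or $2$. In the first case the Claim is clear.

In the second case, choose one of the given directions with $\partial_e^2g(x)\ne0$ as the last coordinate axis, and take $x$ as the origin. By the Weierstrass preparation theorem, $g$ is a unit times $(\xi_N-p(\xi'))^2-q(\xi')$, with $p(0)=q(0)=0$. If $q$ were positive at points arbitrarily close to $0$, lines parallel to $e$ would meet $Z^*$ twice. So $q\le0$ near $0$, and $\{g=0\}$ is the graph of $p$ over $\{q=0\}$. As this set has positive measure, $q\equiv0$. The Claim is proved.

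\smallskip
Next we show that $Y\ne\emptyset$. Otherwise every point of $Z^*$ has at least two feet, so that locally $Z^*\subset\bigcup_{i\ne j}\{d_i=d_j=R\}$. On $\{d_i=d_j=R\}$ the unit vectors $\nabla d_i$ and $\nabla d_j$ are distinct, and the points where they are linearly independent form a submanifold of codimension two. Hence almost every $x\in Z^*$ has two opposite feet $x\pm Rn$, $|n|=1$. By closedness, every $x\in Z^*$ does. The open balls $B_R(x\pm Rn)$ do not meet $Z^*$, that is,
\begin{equation}\label{twoballs}
2R\,|(x'-x)\cdot n|\le|x'-x|^2\quad\text{for all }x'\in Z^* .
\end{equation}
Fix a point of $Z^*$. At all nearby points of $Z^*$, the vector $n$ is close to one of the finitely many normals $\nu(y_i)$ at its feet. By \eqref{twoballs}, the hypothesis of the Claim holds for every $e$ orthogonal to none of these normals. Thus $Z^*$ is a compact hypersurface without boundary, and $n$ is its normal. The open set $T=\{\dist(\cdot,Z^*)<R\}$ is contained in $\Omega$. Its boundary points have the form $x\pm Rn$ and so belong to $\partial\Omega$. Therefore $T=\Omega$. Every point of $T$ has the form $x+sn$ with $|s|<R$, whence $d\le R<\delta$ in $\Omega$. This is impossible, because $D\ne\emptyset$.

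For $y\in Y$ we have $\prod_j(1-R\kappa_j(y))^{-1/2}=\Pi_0$. If $y\in\overline Y$, then $X(y)\in Z^*$, the point $y$ is a foot of $X(y)$, and the same equality holds by continuity. Since $\Pi(X(y))=\Pi_0$, there is no other foot. So $Y$ is closed.

If $y\in Y$, then near $X(y)$ all points have a unique foot, and $\{d=R\}$ is the $C^1$ hypersurface parametrized by $X$ near $y$. It contains $Z^*$. The Claim therefore applies, and the two hypersurfaces coincide near $X(y)$. So $Y$ is open in $\partial\Omega$, and it is analytic because it is parallel to an analytic hypersurface.

Each component of $Y$ is thus a compact embedded hypersurface on which $-\sum_j\log(1-R\kappa_j)$ is constant. This function has positive derivatives with respect to all $\kappa_j$. By Aleksandrov's theorem \cite{Ale}, such a hypersurface is a sphere.
\end{proof}

We shall use the following theorem of Tataru \cite{Ta}; see also \cite[Section 1]{BKL} for its formulation with $C^1$ coefficients. \emph{Let $\sigma=\sigma(x)$ be positive and $C^1$, and let $z\in H^2$ solve $z_{tt}=\dv(\sigma\nabla z)$ near a point $P\in\R^{N+1}$. Let $\psi$ be smooth and real, with $\psi_t^2\ne\sigma|\nabla_x\psi|^2$ at $P$. If $z=0$ in $\{\psi<\psi(P)\}$ near $P$, then $z=0$ near $P$.} We include the standard passage to a global statement.

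\begin{lemma}\label{le:uc}
Let $O'\subset O\subset\R^N$ be open, let $\sigma\in C^1(O)$ be positive, and let $z\in H^1_{\rm loc}$ solve $z_{tt}=\dv(\sigma\nabla z)$ in $O\times(-s,s)$, with $z=0$ in $O'\times(-s,s)$. If $x$ is joined to $O'$ by a curve in $O$ with $|t|+\int\sigma^{-1/2}|dx|<s$, then $z=0$ near $(x,t)$.
\end{lemma}

\begin{proof}
After mollifying in $t$, we may assume that $z\in H^2_{\rm loc}$. Let $\tau(x)$ be the largest $\tau\in[0,s]$ such that $z$ vanishes near $\{x\}\times(-\tau,\tau)$. By subdividing the curve, it suffices to show that $\tau(x)\ge\tau(x_0)-|x-x_0|/c$ whenever $x\in B_r(x_0)\subset O$ and $\sigma>c^2$ in $B_r(x_0)$.

Let $|t_0|+|x-x_0|/c<\tau(x_0)$. Choose $\lambda$ and $\eta>0$ with $|x-x_0|/c+\eta<\lambda<\min\{r/c,\ \tau(x_0)-|t_0|\}$, and put $\psi(x',t)=|x'-x_0|/c+\sqrt{(t-t_0)^2+\eta^2}$. Suppose that the support of $z$ meets the compact set $\{\psi\le\lambda\}$, and take a point of the support where $\psi$ is least. There $x'\ne x_0$ and $\psi_t^2<1<\sigma|\nabla_{x'}\psi|^2$, which contradicts Tataru's theorem. Hence $z=0$ near $(x,t_0)$.
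\end{proof}

The last lemma is a uniqueness statement for $\dv(\nabla F/|\nabla F|^2)=0$, written in terms of $J=\nabla F/|\nabla F|^2$. We use the notation $r=|x|$ and $e_r=x/r$.

\begin{lemma}\label{le:zero}
Let $L$ be an open annulus centered at $0$, and let $S=\partial B_\rho(0)$ be a component of $\partial L$. Let $J\in W^{1,q}(L;\R^N)$ with $q>N$ have no zeros in $\overline L$. Suppose that $J=e_r$ on $S$, that $\dv J=0$, and that $J/|J|^2$ is a gradient. Then $J=(\rho/r)^{N-1}e_r$ near $S$.
\end{lemma}

\begin{proof}
Write $J=cn$ with $c=|J|$. From $\dv J=0$ we get $\dv n=-n\cdot\nabla\log c$. Multiplying $\partial_i(n_j/c)=\partial_j(n_i/c)$ by $cn_i$ and summing over $i$, we get $(n\cdot\nabla)n=(n\cdot\nabla\log c)\,n-\nabla\log c$. Hence $\dv(n\otimes n)+\nabla\log c=0$, and so
$$
\dv\bigl((x\cdot n)n+x\log c\bigr)=1+N\log c .
$$
The field $(\rho/r)^{N-1}e_r$ satisfies the same identity. Subtracting, and writing $c=(\rho/r)^{N-1}m$, we find
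\begin{equation}\label{poho}
\dv\bigl((x\cdot n)n-x+x\log m\bigr)=N\log m .
\end{equation}

Let $\vartheta$ be the angle between $n$ and $e_r$. Near $S$ we have $\cos\vartheta>0$ and $\sin^2\vartheta\le1/3$. Let $\Theta(r)$ and $\Lambda(r)$ be the means of $\sin^2\vartheta$ and $\log m$ over $\partial B_r(0)$, and set $\mathcal E=\Theta-\Lambda$. Then \eqref{poho} gives
$$
(r^N\mathcal E)'=-Nr^{N-1}\Lambda,\qquad \mathcal E(\rho)=0 .
$$
Since $\dv J=0$, the mean of $m\cos\vartheta$ over $\partial B_r(0)$ is $1$. By Jensen's inequality, $\Lambda$ is at most the mean of $-\log\cos\vartheta$. Also $-\log\cos\vartheta\le\frac34\sin^2\vartheta$ in our range. Thus $\Lambda\le\frac34\Theta$, which implies $0\le\Theta\le4\mathcal E$ and $|\Lambda|\le3\mathcal E$. Gronwall's inequality gives $\mathcal E=0$, and hence $n=e_r$ near $S$. Finally $\dv J=0$ gives $m=1$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec3}

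The following proposition carries radial symmetry across a sphere, in either direction.

\begin{proposition}\label{pr:layer}
Assume {\rm(R)}. Let $L$ and $L'$ be open annuli centered at $0$ that are adjacent to $S=\partial B_\rho(0)$ on opposite sides, with $\overline L\cup L'\subset\Omega$. Suppose that $\sigma$ is radial in $L'$ and that, for all large $k$, the function $v_k$ is radial in $L'$ and $\sup_Lv_k\le Cv_k|_S$, with $C$ independent of $k$. Then $\sigma$ is radial in a thinner annulus contained in $L$ and adjacent to $S$.
\end{proposition}

\begin{proof}
We may make $L$ and $L'$ thinner whenever convenient. Let $S'$ be the other component of $\partial L$, and let $V=\{\varphi\in H^1(L):\varphi=0\text{ on }S'\}$. The function $w_k=v_k/v_k|_S$ satisfies $0<w_k\le C$ in $L$ and $w_k=1$ on $S$. By the symmetry in $L'$, its flux through $S$ is a constant $b_k$:
\begin{equation}\label{flux}
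\int_L(\sigma\nabla w_k\cdot\nabla\varphi+k^2w_k\varphi)\,dx=b_k\int_S\varphi\,dS\quad\text{for all }\varphi\in V .
\end{equation}

\medskip\noindent
\emph{Step 1: removal of the interfaces.}
The set $\Sigma\cap L'$ is invariant under rotations. It therefore consists of spheres, which are components of $\Sigma$ and so are finite in number. We may assume that $\Sigma\cap L'=\emptyset$. Then $\Sigma$ is tangent to $S$ at every common point.

For $x_0\in S$, let $\sigma^*(x_0)$ be the limit of $\sigma$ at $x_0$ along the normal of $S$, from within $L$. The rescaled coefficients $\sigma(x_0+\xi/k)$ converge to $\sigma^*(x_0)$ in the limiting open half-space, which we take to be $\{\xi_N>0\}$. The functions $w_k(x_0+\xi/k)$ are bounded and equal to $1$ on the rescaled sphere. By Caccioppoli's inequality they are bounded in $H^1$ on bounded sets. They converge weakly to $e^{-\xi_N/\sqrt{\sigma^*(x_0)}}$, the unique bounded solution of the limit problem. Testing \eqref{flux} with $\varphi(k(x-x_0))$, $\varphi\in C_c^\infty(\R^N)$, we obtain
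\begin{equation}\label{bk}
b_k/k\to\sqrt{\sigma^*(x_0)} .
\end{equation}
Hence $\sigma^*$ is constant on $S$.

Suppose that some $x_0\in S\cap\Sigma$ is a limit of points $x_j\in S\setminus\Sigma$. Near $x_0$, let $\sigma^+$ correspond to the side of $\Sigma$ that contains $L'$. Then $\sigma^*(x_j)=\sigma^+(x_j)$ and $\sigma^*(x_0)=\sigma^-(x_0)$. So $\sigma^+(x_0)=\sigma^-(x_0)$, contrary to (R). Since $S$ is connected, it is either disjoint from $\Sigma$ or a component of $\Sigma$. In both cases we may assume from now on that $\sigma|_L$ extends to a positive $C^1$ function near $\overline L$.

\medskip\noindent
\emph{Step 2: an orthogonality relation.}
Let $A$ be the positive self-adjoint operator in $L^2(L)$ defined by the form $\int_L\sigma|\nabla\varphi|^2$ on $V$. Let $(e_j)$ be an orthonormal basis with $Ae_j=\mu_j^2e_j$ and $\mu_j>0$. For $g\in L^2(S)$ put $g_j=\int_Sge_j\,dS$, and put $\omega_j=\int_Se_j\,dS$. By the trace theorem, $\sum g_j^2/\mu_j^2<\infty$. We can therefore define
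$$
W_g(t)=\sum_j\frac{\sin\mu_jt}{\mu_j}\,g_je_j\in L^2(L),\qquad
h_k=\sum_j\frac{\omega_je_j}{\mu_j^2+k^2}\in V\quad(k\ge0),
$$
$$
P_g(t)=\sum_j\frac{1-\cos\mu_jt}{\mu_j^2}\,g_j\omega_j .
$$
Here $W_g$ is the wave generated by an impulse of density $g$ on $S$, and $W_1$ corresponds to $g\equiv1$. The function $P_g$ is bounded, continuous and even. With $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(L)$, we have
\begin{equation}\label{blago}
\langle W_1(t),W_g(t')\rangle=\tfrac12\bigl(P_g(t+t')-P_g(t-t')\bigr),\qquad
\int_0^\infty e^{-kt}P_g(t)\,dt=\frac1k\int_Sgh_k\,dS .
\end{equation}

The function $w_k-b_kh_k$ solves $\dv(\sigma\nabla w)=k^2w$ in $L$, has zero flux on $S$, and is bounded by $C$ on $S'$. For a small fixed $\varepsilon>0$ and large $k$, the function $\cosh(\varepsilon k(r-\rho))$ is a supersolution with zero flux on $S$. By comparison, $w_k-b_kh_k=O(e^{-2s_0k})$ on $S$ for some $s_0>0$.

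Let $\int_Sg\,dS=0$. Since $w_k=1$ on $S$, it follows from \eqref{bk} and \eqref{blago} that $e^{2s_0k}\int_0^\infty e^{-kt}P_g\,dt$ is bounded for real $k\ge1$. This function is holomorphic and of exponential type in $\operatorname{Re}k\ge1$, and it is bounded on $\operatorname{Re}k=1$. By the Phragm\'en--Lindel\"of principle it is bounded in the half-plane. The Paley--Wiener theorem now gives
\begin{equation}\label{Pzero}
P_g(t)=0\quad\text{for }|t|\le2s_0,\quad\text{whenever }\int_Sg\,dS=0 .
\end{equation}

\medskip\noindent
\emph{Step 3: the uniform source generates characteristic functions.}
Let $\ell(x)$ be the distance from $x$ to $S$ in $\overline L$ for the length element $\sigma^{-1/2}|dx|$. Decrease $s_0$ so that $s_0<\min_{S'}\ell$. For $0<s\le s_0$ put $L_s=\{x\in L:\ell(x)<s\}$ and $\chi_s=\mathcal X_{L_s}$. We claim that
\begin{equation}\label{control}
\overline{\operatorname{span}}\,\{W_g(t):0\le t\le s,\ g\in L^2(S)\}=L^2(L_s).
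\end{equation}

For $y\in L^2(L)$, let $z(t)=A^{-1/2}\sin(tA^{1/2})y$. This is the finite energy solution of the wave equation with $z(0)=0$, $z_t(0)=y$, and zero flux on $S$. It is odd in $t$, and $\langle y,W_g(t)\rangle=\int_Sgz(t)\,dS$. So $y$ is orthogonal to the left side of \eqref{control} if and only if $z=0$ on $S\times(-s,s)$. If $y=0$ in $L_s$, this holds by finite speed of propagation. Conversely, if it holds, the extension of $z$ by zero across $S$ is an $H^1$ solution for $|t|<s$, with the $C^1$ extension of $\sigma|_L$ as coefficient. Lemma \ref{le:uc} gives $z=0$ in $\{\ell+|t|<s\}$, and so $y=0$ in $L_s$. This proves \eqref{control}.

Take a smooth function $y$ equal to $1$ near $\overline{L_{s_0}}$ and to $0$ near $S'$. It belongs to the domain of $A$, and $Ay=0$ in $L_{s_0}$. By \eqref{control}, the second derivative of $\langle y,W_g(t)\rangle$ vanishes on $[0,s_0]$. At $t=0$ this function is zero and has derivative $\int_Sg\,dS$. Hence
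\begin{equation}\label{mass}
\int_LW_g(t)\,dx=t\int_Sg\,dS\quad\text{for }0\le t\le s_0 .
\end{equation}

Let $K_s$ be the closed span of the $W_1(t)$ with $0\le t\le s$. Let $K_s'$ be the closed span of the $W_g(t)$ with $0\le t\le s$ and $\int_Sg\,dS=0$. By \eqref{blago}, \eqref{Pzero} and \eqref{control}, $L^2(L_s)$ is the orthogonal sum of $K_s$ and $K_s'$. By \eqref{mass}, $\chi_s$ is orthogonal to $K_s'$. Therefore
\begin{equation}\label{chi}
\chi_s\in K_s\quad\text{for }0<s\le s_0 .
\end{equation}

\medskip\noindent
\emph{Step 4: a family of overdetermined problems.}
Define a bounded operator $\mathcal B:L^2(L)\to V$ by
$$
\mathcal By=A^{-1}y-\Bigl(\frac1{|S|}\int_Ly\,dx\Bigr)h_0,
$$
where $|S|$ is the area of $S$. For $0\le t\le s_0$, \eqref{mass} gives
$$
\mathcal BW_1(t)=\sum_j\Bigl(\frac{\sin\mu_jt}{\mu_j^3}-\frac t{\mu_j^2}\Bigr)\omega_je_j=-\int_0^t(t-t')W_1(t')\,dt' .
$$
Thus $\mathcal BW_1(t)$ vanishes outside $L_t$. Moreover $\int_Sg\,\mathcal BW_1(t)\,dS=-\int_0^tP_g\,dt'$, so by \eqref{Pzero} its trace on $S$ is constant. By \eqref{chi}, the function $y_s=\mathcal B\chi_s$ has the same two properties. With $c(s)=|L_s|/|S|$, which is strictly increasing, and with $\nu$ the outer normal of $L$, we have obtained
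\begin{equation}\label{ys}
\begin{gathered}
-\dv(\sigma\nabla y_s)=\chi_s\ \text{ in }L,\qquad y_s=0\ \text{ a.e. in }L\setminus L_s,\\
y_s\text{ is constant on }S,\qquad \sigma\partial_\nu y_s=-c(s)\ \text{ on }S .
\end{gathered}
\end{equation}
Fix $q>N$. The $W^{2,q}$ estimates for the Dirichlet problem show that $y_s\in W^{2,q}(L)\subset C^1(\overline L)$, and that $y_{s'}\to y_s$ in $C^1(\overline L)$ as $s'\uparrow s$. Since $y_{s'}=0$ in the open set $\{\ell>s'\}$, it follows that $\nabla y_s=0$ at every point of $\{\ell=s\}$.

\medskip\noindent
\emph{Step 5: conclusion.}
Let $s_1=s_0/2$ and $p=(y_{s_0}-y_{s_1})/(c(s_0)-c(s_1))$. Then $\dv(\sigma\nabla p)=0$ in $L_{s_1}$, the function $p$ is constant on $S$, and $\sigma\partial_\nu p=-1$ on $S$.

For $0<s<s_1$, consider $\zeta=y_{s_1}-y_s-(c(s_1)-c(s))p$. It solves $\dv(\sigma\nabla\zeta)=0$ in $L_s$, is constant on $S$, and has zero flux on $S$. Every point of $L_s$ is joined to $S$ within $L_s\cup S$. By unique continuation (Lemma \ref{le:uc} for solutions independent of $t$), $\zeta$ is constant in $L_s$. Evaluating $\nabla\zeta$ on $\{\ell=s\}\subset\overline{L_s}$, where $\nabla y_s=0$, we conclude that
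\begin{equation}\label{parallel}
\nabla y_{s_1}=\beta\nabla p\quad\text{in }L_{s_1},\qquad\text{where }\beta(x)=c(s_1)-c(\ell(x)).
\end{equation}

In a thin annulus adjacent to $S$ we have $\nabla p\ne0$, and so $\beta=\nabla y_{s_1}\cdot\nabla p/|\nabla p|^2$ belongs to $W^{1,q}$ there. Put $J=\sigma\nabla p$. Then $\dv J=0$, and $J=-\nu$ on $S$. Taking the curl of \eqref{parallel} shows that $\nabla\beta$ is parallel to $J$. Multiplying \eqref{parallel} by $\sigma$ and taking the divergence gives $J\cdot\nabla\beta=-1$, by \eqref{ys}. Hence
$$
J/|J|^2=-\nabla\beta .
$$
Lemma \ref{le:zero} applies to $J$ or to $-J$, and yields $\sigma\nabla p=\pm(\rho/r)^{N-1}e_r$ near $S$. So $p$ is constant on each sphere centered at $0$, and $\sigma=(\rho/r)^{N-1}/|p'(r)|$ is radial near $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\gamma$ be one of the spheres given by Lemma \ref{le:sphere}, and place the origin at its center. Then $X(\gamma)$ is a concentric sphere on which every $v_k$ is constant, and the annulus between $\gamma$ and $X(\gamma)$ lies in $\cN$. For problem \eqref{dirichlet}, uniqueness shows that $v_k$ is radial in this annulus. For problem \eqref{cauchy}, note that the connected set $\Omega$ lies on one side of $\gamma$. So $\sigma$ and $\mathcal X_{\Omega^c}$ are radial in the component of $\R^N\setminus X(\gamma)$ that contains $\gamma$. By uniqueness of bounded solutions, $v_k$ is radial there too.

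Let $\Omega_0$ be the component of $\Omega\setminus\overline D$ containing $\cN$. By analyticity,
\begin{equation}\label{radial}
v_k(x)=V_k(|x|)\quad\text{in }\Omega_0\setminus\{0\},
\end{equation}
where $V_k$ solves $V''+(N-1)V'/r=k^2V$ on $(0,\infty)$. The set $I=\{|x|:x\in\Omega_0\}$ is an interval. If $y\in\partial\Omega\setminus\{0\}$, then $|y|\in\overline I$ and $V_k(|y|)=v_k(y)\to\theta>0$. On the other hand, $v_k\to0$ at every point of $\Omega$, by Lemma \ref{le:asym}. So $|y|\notin I$, and $|y|$ is an endpoint of $I$. It follows that $\Omega$ is a ball or a spherical shell centered at $0$.

\emph{Suppose that $\Omega=B_{r_+}(0)$.} Let $\rho<r_+$ be the least nonnegative number such that $\sigma$ is radial in $L'=\{\rho<r<r_+\}$, and assume that $\rho>0$. The coefficient of each nonconstant spherical harmonic in $v_k$ solves a linear ordinary differential equation on $(\rho,r_+)$. By \eqref{radial} it vanishes near $r_+$, hence identically. So $v_k$ is radial in $L'$. By the maximum principle, $v_k\le v_k|_{\partial B_\rho(0)}$ in $B_\rho(0)$. Proposition \ref{pr:layer}, with $L=\{\rho/2<r<\rho\}$, contradicts the choice of $\rho$. Thus $\sigma$ is radial in $\Omega$.

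\emph{Suppose that $\Omega=\{r_-<r<r_+\}$}, and assume that $\sigma$ is not equal to $1$ almost everywhere in $\Omega$. Let $L=\{\rho_-<r<\rho_+\}$ be the smallest annulus such that $\sigma=1$ almost everywhere in $\Omega\setminus L$; here $r_-<\rho_-<\rho_+<r_+$. By \eqref{radial} and analyticity, $v_k=V_k(r)$ in $\Omega\setminus L$. In particular $V_k(r)$ agrees with $v_k$ near $\partial\Omega$, so it is the function \eqref{vk} of the conductor with $\sigma=1$ in $\Omega$. By the last assertion of Lemma \ref{le:asym}, $e^{kd}V_k$ has a finite positive limit at each point of $\Omega$.

Let $S$ be a component of $\partial L$ on which $d$ takes the smaller value. Then the maximum principle gives $\sup_Lv_k\le\max\{V_k(\rho_-),V_k(\rho_+)\}\le Cv_k|_S$ for large $k$. By Proposition \ref{pr:layer}, $\sigma$ is radial in $L$ near $S$. But $\sigma=1$ in the open set $\Omega_0$, which meets every sphere $\partial B_r(0)$ with $r_-<r<r_+$. Hence $\sigma=1$ in $L$ near $S$, contrary to the minimality of $L$.
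\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $R=\dist(\overline G,\partial\Omega)=\dist(\partial G,\partial\Omega)$. Since $\overline D\subset G$, we have $R<\delta$. We shall use the following fact: if a ball contains a nonempty open subset of an open set $F$ and one of $\R^N\setminus F$, then it meets $\partial F$ in a set of positive $\Hm$ measure. To see this, project along parallel segments joining the two subsets.

(2) Choose $x\in\Gamma$ with $d(x)=R$, and let $y$ be a foot of $x$. The ball $B_R(y)$ lies in a component $F$ of $\R^N\setminus\overline G$, and $x\in\partial F\subset\partial G$. Since $\overline G$ is a continuum, $\partial F$ is connected (the Phragm\'en--Brouwer property of $\R^N$). So $\partial F\subset\Gamma$. Every ball centered at $x$ meets both $F$ and $G$. Therefore $\Hm(\Gamma\cap\cN)>0$, and Theorem \ref{th:main} applies.

(1) Each $v_k$ is constant on $\partial G$. By Lemma \ref{le:asym}(2) and (3), $d=R$ on $\partial G$. For $x\in\partial G$ with foot $y$, the ball $B_R(y)$ is disjoint from $G$. By the fact above, Lemma \ref{le:sphere} applies with $\Gamma=\partial G$, and $\partial G\subset Z^*$. A point of $\partial G$ that is touched by a ball contained in $G$ has only one foot. Such points are dense in $\partial G$, so $\partial G\subset X(Y)$.

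The set $X(Y)$ is a finite union of disjoint spheres $X(\gamma)$. We have $\Pi_0>1$ if $\Omega$ lies inside $\gamma$, and $\Pi_0<1$ if $\Omega$ lies outside $\gamma$. So all the spheres $\gamma\subset Y$ are of the same type. In the second case, the open balls bounded by the spheres $X(\gamma)$ contain no point of $\Omega$ with $d\ge R$. Their closures are thus pairwise disjoint and do not meet $G$. The complement of their union is connected and unbounded, contains $G$, and misses $\partial G$. This is impossible, since $G$ is bounded and nonempty.

Hence $Y$ is a single sphere $\gamma$ surrounding $\Omega$, and $G$ is the ball bounded by $X(\gamma)$. So $\Omega$ is a ball. Then (C) holds, and Theorem \ref{th:main} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:counter}}\label{sec4}

Put
$$
\sigma_*=\sqrt{\sigma_c\sigma_s},\qquad b=\frac{\sigma_c}{\sigma_*}+\frac{\sigma_s}{\sigma_*}>2,\qquad
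q(E,J)=|E|^2+|J|^2+2|E\wedge J|\quad(E,J\in\R^N).
$$
Let $\Phi$ be a smooth volume-preserving diffeomorphism of $\R^N$ that is the identity outside a compact subset of $B\setminus\{0\}$. We associate with it
$$
f=|\Phi|,\qquad E=\nabla f=(D\Phi)^T\frac{\Phi}{|\Phi|},\qquad J=(D\Phi)^{-1}\frac{\Phi}{|\Phi|},\qquad z=(E,J).
$$
Note that $E\cdot J=1$. We call $\Phi$ \emph{admissible} if $q(z)<b$ in $B\setminus\{0\}$. The identity is admissible. The \emph{defect} of an admissible map is
$$
\mathcal D(\Phi)=\int_B(b-|z|^2)\,dx=b|B|-\|z\|^2>0,
$$
where norms and scalar products are taken in $L^2(B;\R^{2N})$.

\begin{lemma}\label{le:osc}
There is $c=c(N,b,r_0)>0$ such that for every admissible $\Phi$ there are admissible maps $\Phi_\varepsilon$ with $z_\varepsilon\rightharpoonup z$ weakly in $L^2$ as $\varepsilon\to0$ and $\liminf_{\varepsilon\to0}\|z_\varepsilon-z\|^2\ge2c\,\mathcal D(\Phi)^2$.
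\end{lemma}

\begin{proof}
Fix $x_0\in B\setminus\{0\}$. Write $(E_0,J_0)=z(x_0)$ and $\lambda=b-|z(x_0)|^2>0$. Take a plane containing $E_0$ and $J_0$, and let $\perp$ be a rotation by a right angle in it, oriented so that $J_0\cdot E_0^\perp\le0$. For $E,J$ in this plane we have $q(E,J)=\max_\pm|J\pm E^\perp|^2$. Put
$$
a=J_0-E_0^\perp,\qquad n=a^\perp=J_0^\perp+E_0,\qquad m=J_0+E_0^\perp .
$$
Then
$$
a\cdot n=0,\qquad a\cdot E_0=n\cdot J_0=1,\qquad 2\le|a|^2=|n|^2<b,\qquad |m|^2\le b-\lambda .
$$
Since $n^\perp=-a$, we have $q(E_0+\tau n,\,J_0-\tau a)=\max\{|m-2\tau a|^2,\,|a|^2\}$. As $|m|\le\sqrt b-\lambda/(2\sqrt b)$, it follows that
\begin{equation}\label{segment}
q(E_0+\tau n,\,J_0-\tau a)<b\quad\text{for }|\tau|\le\tau_0:=\lambda/(8b).
\end{equation}

Let $Q$ be a small ball centered at $x_0$. Choose $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on the concentric ball of half the radius. With the convention $(a\otimes n)\xi=(n\cdot\xi)a$, define
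$$
X_\varepsilon=-\frac{\tau_0\varepsilon^2}{|n|^2}\,(a\otimes n-n\otimes a)\,\nabla\Bigl(\chi\cos\frac{n\cdot x}\varepsilon\Bigr),\qquad
\tau_\varepsilon=\tau_0\,\chi\cos\frac{n\cdot x}\varepsilon .
$$
The field $X_\varepsilon$ is divergence free and compactly supported in $Q$. Uniformly in $x$,
$$
X_\varepsilon=O(\varepsilon),\qquad n\cdot X_\varepsilon=O(\varepsilon^2),\qquad DX_\varepsilon=\tau_\varepsilon\,a\otimes n+O(\varepsilon).
$$
Its time-one flow $\Psi_\varepsilon$ preserves volume. Along each trajectory, $x$ changes by $O(\varepsilon)$ and $n\cdot x$ by $O(\varepsilon^2)$, so $\tau_\varepsilon$ changes by $O(\varepsilon)$. Since $(a\otimes n)^2=0$, we get $D\Psi_\varepsilon=I+\tau_\varepsilon\,a\otimes n+O(\varepsilon)$. The fields associated with $\Phi\circ\Psi_\varepsilon$ are therefore
\begin{align*}
E_\varepsilon&=(D\Psi_\varepsilon)^T\,E\circ\Psi_\varepsilon=E+\tau_\varepsilon(a\cdot E)\,n+O(\varepsilon),\\
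J_\varepsilon&=(D\Psi_\varepsilon)^{-1}J\circ\Psi_\varepsilon=J-\tau_\varepsilon(n\cdot J)\,a+O(\varepsilon).
\end{align*}
If $Q$ is sufficiently small, then \eqref{segment} and continuity show that $\Phi\circ\Psi_\varepsilon$ is admissible for small $\varepsilon$. Moreover $z_\varepsilon\rightharpoonup z$, and for small $Q$
$$
\liminf_{\varepsilon\to0}\int_Q|z_\varepsilon-z|^2\,dx\ge2^{-N}\tau_0^2|Q|\ge c'\int_Q(b-|z|^2)^2\,dx,\qquad c'=c'(N,b)>0 .
$$

By Vitali's covering theorem, finitely many disjoint balls $Q$ of this kind carry at least half of $\int_B(b-|z|^2)^2dx$. This integral is at least $\mathcal D(\Phi)^2/|B|$. Performing the modification in all these balls at once proves the lemma.
\end{proof}

Starting from the identity, we use Lemma \ref{le:osc} to choose admissible maps $\Phi_1,\Phi_2,\dots$, with defects $\mathcal D_j$, such that
$$
\|z_{j+1}-z_j\|^2\ge c\,\mathcal D_j^2,\qquad |\langle z_{j+1}-z_j,z_i\rangle|\le2^{-j}\quad\text{for }i\le j .
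$$
Then $\mathcal D_j-\mathcal D_{j+1}\ge c\,\mathcal D_j^2-2^{1-j}$. Hence $\sum\mathcal D_j^2<\infty$ and $\mathcal D_j\to0$. For $i>j$,
$$
\|z_i-z_j\|^2=\mathcal D_j-\mathcal D_i-2\langle z_i-z_j,z_j\rangle\le\mathcal D_j+2^{2-j}.
$$
So $z_j$ converges strongly in $L^2$ to some $z=(E,J)$. The functions $f_j$ are uniformly Lipschitz and equal to $|x|$ outside $B$. They converge uniformly to a Lipschitz function $f$ with $\nabla f=E$ in $B$. Like each $f_j$, the function $f$ has the same distribution in $B$ as $|x|$.

Almost everywhere in $B$ we have $E\cdot J=1$ and $|z|^2\le q(z)\le b$. Since $\|z\|^2=b|B|$, both inequalities are equalities. Thus $E\wedge J=0$, and consequently
\begin{equation}\label{wells}
J=E/|E|^2,\qquad |E|^2+|E|^{-2}=b\qquad\text{a.e. in }B .
\end{equation}
The numbers $\sigma_c/\sigma_*$ and $\sigma_s/\sigma_*$ have sum $b$ and product $1$. So $\sigma:=\sigma_*|E|^{-2}$ takes only the values $\sigma_c$ and $\sigma_s$ in $B$, almost everywhere. Let $D_*$ be the subset of $B$ where $\sigma=\sigma_c$, and extend $\sigma$ by $\sigma_s$ in $\Omega\setminus B$ and by $\sigma_m$ outside $\Omega$. By \eqref{wells}, $\sigma E=\sigma_*J$ in $B$.

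Let $V_k(|x|)$ be the transform \eqref{vk} of $U(|x|,t)$. The function $V_k$ is smooth and strictly increasing on $[0,r_0]$, and $\sigma_*\Delta(V_k(|x|))=k^2V_k(|x|)$ in $B$. Since $\Phi_j$ preserves volume, $\dv\bigl((D\Phi_j)^{-1}H\circ\Phi_j\bigr)=(\dv H)\circ\Phi_j$ for every smooth vector field $H$. Hence
$$
\dv\bigl(\sigma_*V_k'(f_j)J_j\bigr)=k^2V_k(f_j)\quad\text{in }B .
$$
Near $\partial B$, the function $V_k(f_j)$ and the field $\sigma_*V_k'(f_j)J_j$ coincide with the radial solution and its flux. We extend both by the radial ones outside $B$. The extended pair satisfies the weak form of the equation for $v_k$ across $\partial B$ as well.

Now let $j\to\infty$. In $B$ the fields converge in $L^2$ to
$$
\sigma_*V_k'(f)J=\sigma V_k'(f)E=\sigma\nabla\bigl(V_k(f)\bigr).
$$
So $V_k(f)$ is a bounded weak solution of the problem that characterizes $v_k$ for the conductivity $\sigma$. Therefore $v_k=V_k(f)$ for all $k>0$. Uniqueness of the Laplace transform gives assertion (2).

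Finally, suppose that $\sigma$ is radial. Then $v_k$ is radial, and by the maximum principle it is a nondecreasing function of $|x|$ in $B$. The same is then true of $f$. Since $f$ has the distribution of $|x|$, we get $f=|x|$ and $|E|=1$. This contradicts \eqref{wells}, because $b>2$, and proves assertion (1). \qed

\end{document}
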